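\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newtheorem{result}{Result}
\begin{document}

\title{Exact thresholds for the loss of quantum correlations of two qubits coupled to a spin chain with Dzyaloshinskii-Moriya interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest coupling at which two qubits, dephased by a periodic $XY$ chain of $N$ spins with Dzyaloshinskii-Moriya (DM) interaction, ever lose their entanglement, lose their frozen discord, or approach their maximal discord. These thresholds are exact for every $N$ and follow from a product formula for the infimum of the decoherence factor over all times. At the critical field the sudden-death threshold has three regimes, set by the DM strength $D$ and the anisotropy $\gamma$. It is of order $1/N$ for $|D|\le\gamma/2$. For $|D|>(2+\sqrt2)\gamma/4$ it is of order $1/\sqrt N$, as in a noncritical chain. In between, fermion parity makes the order depend on the arithmetic of $N$, and on an explicit set of lengths the critical chain acts as a single two-level system. All leading constants are obtained. Contrary to earlier reports of DM-enhanced decay, at no fixed field is the asymptotic threshold lower than at $D=0$.
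\end{abstract}

\maketitle

\section{Introduction}

Entanglement and quantum discord \cite{Zurek,Vedral} are two forms of quantum correlation, and they respond differently to noise. Entanglement can vanish at a finite time, which is called sudden death \cite{Yu}. Discord can stay frozen until a sudden transition \cite{Mazzola}, and a common environment can amplify it \cite{YuanLiao}. It can even stay frozen forever \cite{Haikka}. Under dephasing, the outcome is decided by the lowest value that the decoherence factor ever takes \cite{Addis}.

A spin chain is a natural environment in which to study these effects, because it can be tuned through a quantum phase transition. Quan \textit{et al.} \cite{Quan} found that criticality enhances the decoherence of a central qubit. The consequences for two-qubit entanglement and discord were examined in Refs.~\cite{Yuan,LuoLin}, and Jafari and Johannesson \cite{Jafari} showed in other chains that criticality is neither necessary nor sufficient for fast decoherence. Vicari \cite{Vicari} and Hwang \textit{et al.} \cite{Hwang} developed the finite-size scaling theory. It gives the coupling scale $1/N$ for a transverse coupling at the Ising point, where Ref.~\cite{Hwang} obtained the minimum of the echo numerically. Campos Venuti \textit{et al.} \cite{Campos} computed the infinite-time statistics of the echo, assuming that the mode energies are rationally independent.

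Cheng and Liu \cite{Cheng} added the Dzyaloshinskii-Moriya (DM) interaction to the environment. Yan, Qin and Tian \cite{Yan} then studied two qubits in this setting. They reported that a critical chain destroys entanglement while it may maximize discord, that a sudden transition occurs when only one qubit is coupled, and that the DM interaction enhances the decay. Their decoherence factor, like those of Refs.~\cite{You,Kenfack}, has DM-dependent frequencies and starts from the quasiparticle vacuum. Later work on quenches showed that the DM term cancels from the frequencies \cite{Cheraghi}. Cao, Zhong and Tong \cite{Cao} showed further that the modes it fills in the gapless phase drop out of the echo. Their ground state fills every mode of negative energy. A finite ring of spins must also obey a parity constraint \cite{Lieb,Pasquale}, and we shall see that at criticality this constraint can control the entire decoherence.

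In this paper we find exactly when the effects reported in Ref.~\cite{Yan} set in. Result~\ref{r1} gives the infimum of the decoherence factor over all times, and hence the threshold couplings, for every $N$. Result~\ref{r2} determines when parity restores a critical mode that the DM interaction would otherwise remove. This happens only for $\gamma/2<|D|\le(2+\sqrt2)\gamma/4$, a window whose upper end is not a phase boundary of the infinite chain. Result~\ref{r3} gives the asymptotic thresholds, with their constants, at every field and DM strength. Section~\ref{sec2} introduces and diagonalizes the model. Section~\ref{sec3} derives the results and applies them to pure and mixed initial states. Section~\ref{sec4} concludes.

\section{Model and its Solution}\label{sec2}

We use the Hamiltonian $H=H_E^{(\lambda)}+H_I$ of Ref.~\cite{Yan},
\begin{align}
H_E^{(\lambda)}&=-\sum_{l=1}^N\Big[\frac{1+\gamma}{2}\sigma^x_l\sigma^x_{l+1}+\frac{1-\gamma}{2}\sigma^y_l\sigma^y_{l+1}+\lambda\sigma^z_l+D(\sigma^x_l\sigma^y_{l+1}-\sigma^y_l\sigma^x_{l+1})\Big],\\
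H_I&=-g\Big(\frac{1+\delta}{2}\sigma^z_A+\frac{1-\delta}{2}\sigma^z_B\Big)\sum_{l=1}^N\sigma^z_l ,
\end{align}
with $\sigma_{N+1}=\sigma_1$, $N\ge3$, $\gamma>0$, $\lambda\ge0$, $g>0$ and $0\le\delta\le1$. Throughout, $d=2|D|$. The chain starts in a ground state $|G\rangle$ of $H_E^{(\lambda)}$, and the qubits start in the Bell-diagonal state $\frac14(I+\sum_\alpha c_\alpha\sigma_A^\alpha\otimes\sigma_B^\alpha)$. The basis states $|00\rangle,|01\rangle,|10\rangle,|11\rangle$ shift the field by $g,\delta g,-\delta g,-g$. Tracing out the chain therefore gives
\begin{equation}\label{rho}
\rho_{AB}(t)=\frac14\begin{pmatrix}1+c_z&0&0&\Gamma\\0&1-c_z&\Omega&0\\0&\Omega^*&1-c_z&0\\ \Gamma^*&0&0&1+c_z\end{pmatrix},
\end{equation}
where $\Gamma=(c_x-c_y)F_g(t)$, $\Omega=(c_x+c_y)F_{\delta g}(t)$, and the decoherence factor is
\begin{equation}
F_g(t)=\langle G|e^{iH_E^{(\lambda-g)}t}e^{-iH_E^{(\lambda+g)}t}|G\rangle .
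\end{equation}

The Jordan-Wigner transformation, with $\sigma^z_l=1-2c_l^\dagger c_l$, splits the ring into two sectors \cite{Lieb,Pasquale}. States of even fermion number have momenta in $K_e=\frac{2\pi}{N}(\mathbb Z+\frac12)$, and states of odd fermion number have momenta in $K_o=\frac{2\pi}{N}\mathbb Z$, both modulo $2\pi$. In the sector with grid $K$,
\begin{equation}
H_E^{(\lambda)}=\sum_{k\in K}\big[(\lambda-\cos k)(2n_k-1)-4D\sin k\;n_k\big]-2\gamma\sum_{k\in K\cap(0,\pi)}\sin k\,\big(ic_k^\dagger c_{-k}^\dagger+\text{h.c.}\big).
\end{equation}
This is a sum of commuting blocks, each of which conserves its own parity. Put
\begin{equation}
\varepsilon_k=\sqrt{(\lambda-\cos k)^2+\gamma^2\sin^2k},\qquad
\bm n_k=\frac{(\gamma\sin k,\,0,\,\lambda-\cos k)}{\varepsilon_k}=(\sin\theta_k,0,\cos\theta_k).
\end{equation}
On the two even states of a pair $(k,-k)$, $0<k<\pi$, the Hamiltonian is $-2\varepsilon_k\bm n_k\cdot\bm\tau$, with $\bm\tau$ the Pauli matrices. We call an even pair \emph{active}. The two odd states have energies $\pm2d\sin k$, and neither they nor their energies depend on $\lambda$. We call an odd pair \emph{blocked}. The unpaired modes $k=0,\pi$, when present, have energies $\pm\varepsilon_k$ and eigenstates independent of $\lambda$.

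A \emph{configuration} is a choice of sector and of a parity for every block, with the total parity that the sector requires. Each block is placed in its lowest state of the chosen parity. The ground energy is attained by a configuration, and in case of degeneracy we take $|G\rangle$ to be one. Call a block a \emph{defect} if its other parity has strictly lower energy. The energy of a configuration is
\begin{equation}\label{energy}
E=-\sum_{k\in K}w(k)+\sum_{\rm defects}e(k),\qquad w(k)=\max\{\varepsilon_k,d|\sin k|\},\qquad e(k)=2\big|\varepsilon_k-d|\sin k|\big| .
\end{equation}
Removing two defects preserves the total parity and lowers the energy. Hence \emph{a ground state has at most one defect}.

Let $\mathcal A\subset(0,\pi)$ be the set of active momenta of $|G\rangle$. All other blocks contribute only a phase to $F_g$, as in Ref.~\cite{Cao}. We assume that $\mathcal A$ is not empty, since otherwise $|F_g|\equiv1$. Let a superscript $\pm$ denote a quantity at the field $\lambda\pm g$, and put $\alpha_k^\pm=|\theta_k^\pm-\theta_k|$ and $\Delta_k=\alpha_k^++\alpha_k^-$. Since $\partial_\lambda\theta_k=-\gamma\sin k/\varepsilon_k^2<0$, the number $\Delta_k<\pi$ is the angle between $\bm n_k^+$ and $\bm n_k^-$, and it increases strictly with $g$. Explicitly,
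\begin{equation}\label{angles}
\cos\Delta_k=\frac{\varepsilon_k^2-g^2}{\varepsilon_k^+\varepsilon_k^-},\qquad
\sin\Delta_k=\frac{2g\gamma\sin k}{\varepsilon_k^+\varepsilon_k^-},\qquad
\cos\alpha_k^\pm=\frac{\varepsilon_k^2\pm g(\lambda-\cos k)}{\varepsilon_k\varepsilon_k^\pm}.
\end{equation}
Multiplying the two rotations in each active block gives $|F_g(t)|=\prod_{k\in\mathcal A}|f_k|$, where
\begin{equation}\label{fk}
f_k=\cos\varphi_+\cos\varphi_-+\cos\Delta_k\sin\varphi_+\sin\varphi_-
+i\big(\cos\alpha_k^+\sin\varphi_+\cos\varphi_--\cos\alpha_k^-\cos\varphi_+\sin\varphi_-\big)
\end{equation}
and $\varphi_\pm=2\varepsilon_k^\pm t$. Thus $D$ enters only through $\mathcal A$. Reference~\cite{Yan} uses the quasiparticle energy $\Lambda_k=2\varepsilon_k+4D\sin k$ as the frequency, whereas a pair oscillates with $(\Lambda_k+\Lambda_{-k})/2=2\varepsilon_k$.

\section{Correlations for the two qubits}\label{sec3}

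Quantum discord $Q$ is the mutual information minus the largest part of it that a von Neumann measurement on one qubit can extract \cite{Zurek,Vedral}. We measure entanglement by the concurrence $\mathcal C$ \cite{Wootters}. Local $z$ rotations make $\Gamma$ and $\Omega$ nonnegative, so the formulas for Bell-diagonal states \cite{Luo,Wootters} apply to Eq.~(\ref{rho}):
\begin{align}
Q&=2+\sum_{n=1}^4\omega_n\log_2\omega_n-\Phi\Big(\max\Big\{|c_z|,\frac{|\Gamma|+|\Omega|}{2}\Big\}\Big),\label{Q}\\
\mathcal C&=\tfrac12\max\{0,\ |\Gamma|-1+c_z,\ |\Omega|-1-c_z\}.\label{C}
\end{align}
Here the $\omega_n$ are the eigenvalues $(1+c_z\pm|\Gamma|)/4$ and $(1-c_z\pm|\Omega|)/4$. The function $\Phi(u)=\frac{1+u}{2}\log_2(1+u)+\frac{1-u}{2}\log_2(1-u)$ is increasing and strictly convex on $[0,1]$. Our central quantity is the threshold coupling
\begin{equation}\label{gN}
g_N(f)=\inf\{g>0:\ |F_g(t)|\le f\text{ for some }t\ge0\},\qquad 0<f<1 .
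\end{equation}

\subsection{Evolution from a pure state}

For the Bell state $c_x=-c_y=c_z=1$ one has $\mathcal C=|F_g|$ and $Q=\Phi(|F_g|)$. So $g_N(f)$ is the coupling at which the concurrence first becomes able to fall to $f$.

\medskip\noindent\textit{The lowest value over all times.}
We first minimize $|f_k|$ with $\varphi_+$ and $\varphi_-$ treated as independent, and omit the index $k$ on the angles. The two evolved Bloch vectors run around circles with centers $\bm n^\pm$ and angular radii $\alpha^\pm$. Their overlap is $|f_k|=\sin(\beta/2)$, where $\beta$ is the angle between the first vector and the antipode of the second. That antipode runs around a circle of radius $\alpha^-$ whose center lies at distance $\pi-\Delta$ from $\bm n^+$. Its distance from $\bm n^+$ therefore fills the interval $[\,|\pi-\Delta-\alpha^-|,\ \pi-\alpha^+]$. The least $\beta$ is the distance from $\alpha^+$ to this interval, namely $\max\{0,\pi-2\Delta,2\alpha^+-\pi,2\alpha^--\pi\}$. Consequently
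\begin{equation}\label{m}
|F_g(t)|\ge m(g):=\prod_{k\in\mathcal A}\max\{0,\ \cos\Delta_k,\ -\cos\alpha_k^+,\ -\cos\alpha_k^-\}
\end{equation}
at all times. Let $g_0=\min_{k\in\mathcal A}\varepsilon_k$. For $g\le g_0$ every $\Delta_k\le\pi/2$, so
\begin{equation}\label{m0}
m(g)=\prod_{k\in\mathcal A}\frac{\varepsilon_k^2-g^2}{\varepsilon_k^+\varepsilon_k^-}.
\end{equation}
This decreases strictly from $1$ to $0$ on $[0,g_0]$. By Eq.~(\ref{fk}), each of its factors is attained at $\varphi_\pm\equiv\pi/2\pmod\pi$.

To show that the bound is sharp, we view the evolution as a flow on a torus, as in Ref.~\cite{Campos}, and prove the independence that is needed. The squares $(\varepsilon_k^\pm)^2=[g\pm(\lambda-\cos k)]^2+\gamma^2\sin^2k$ are monic real quadratics in $g$ with nonreal roots. Let $P_1,\dots,P_J$ be the distinct ones. No two of them share a root. Suppose that $\sum_jn_j\sqrt{P_j(g)}$ vanishes identically. Analytic continuation around a root of $P_j$ changes the sign of the $j$th term alone, so $n_j=0$. Every nontrivial integer combination is thus a nonzero real-analytic function of $g$, and has only isolated zeros. It follows that the numbers $\sqrt{P_j(g)}$ are linearly independent over $\mathbb Q$ for all but countably many $g$. For such $g$, Kronecker's theorem \cite{Hardy} states that the phases $2t\sqrt{P_j(g)}$ modulo $\pi$, $t\ge0$, are dense in the $J$-torus.

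If $g\le g_0$, all phases have the same target $\pi/2$, so coincidences among the quadratics do no harm. If $\lambda\ne0$ and $\lambda\ne\cos k$ for all $k\in\mathcal A$, there are no coincidences, and any targets can be approached. In both cases the infimum of $|F_g|$ is $m(g)$. Finally, let $g_*\in(0,g_0)$ solve $m(g_*)=f$. No $g<g_*$ reaches the level $f$, by Eq.~(\ref{m}), while a dense subset of $(g_*,g_0)$ goes below it. We have proved the following.

\begin{result}\label{r1}
For every $N$ and $g$, $|F_g(t)|\ge m(g)$ at all times. For all but countably many $g\le g_0$,
\begin{equation}\label{inf}
\inf_{t\ge0}|F_g(t)|=m(g).
\end{equation}
If $\lambda\notin\{0\}\cup\{\cos k:k\in\mathcal A\}$, in particular if $\lambda\ge1$, this holds for all but countably many $g>0$. For every $\lambda$, the threshold $g_N(f)$ is the unique root of $m(g)=f$ in $(0,g_0)$, with $m$ given by Eq.~(\ref{m0}).
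\end{result}

\noindent\textit{Chains without soft active modes.}
Now let $N\to\infty$, and suppose that $g_0$ stays bounded away from zero. This is automatic for fixed $\lambda\ne1$. The function $\varepsilon_k^2-d^2\sin^2k$ is a polynomial of degree at most two in $\cos k$ and is positive at $k=\pi$, so it has at most two zeros in $(0,\pi)$. Allowing for one defect, $\mathcal A$ differs in at most three momenta from the grid points of $\mathcal R=\{k\in(0,\pi):\varepsilon_k>d\sin k\}$. For $g=\kappa/\sqrt N$, Eq.~(\ref{angles}) gives $\Delta_k=2g\gamma\sin k/\varepsilon_k^2+O(g^2)$ uniformly on $\mathcal A$. Hence
\begin{equation}\label{chi}
-\ln m(g)=\frac12\sum_{k\in\mathcal A}\Delta_k^2+O(Ng^4)\ \longrightarrow\ 2\kappa^2\chi,\qquad
\chi=\frac1{2\pi}\int_{\mathcal R}\frac{\gamma^2\sin^2k}{\varepsilon_k^4}\,dk>0 .
\end{equation}
Up to normalization, $\chi$ is the fidelity susceptibility per site \cite{Zanardi} of the active modes. It does not depend on $D$ while $\mathcal R=(0,\pi)$, and it decreases strictly with $|D|$ afterwards.

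The infimum (\ref{inf}) may be approached only very late, but this costs at most a factor $\sqrt2$ in the coupling. Indeed, at fixed $t$, Eq.~(\ref{fk}) gives $|f_k|^2=1-\Delta_k^2\sin^2(2\varepsilon_kt)+O(g^3)$. So $-\ln|F_g(t)|$ tends to the limit in Eq.~(\ref{chi}) with a factor $\sin^2(2\varepsilon_kt)$ inserted in the integral. The time average of that limit is $\kappa^2\chi$. If $\kappa^2\chi>\ln(1/f)$, the level $f$ is therefore crossed within a time independent of $N$.

\medskip\noindent\textit{The ground state at the critical field.}
At $\lambda=1$ the modes near $k=0$ are soft, and we need to know exactly which of them are active. Here
\begin{equation}\label{crit}
\varepsilon_k^2-d^2\sin^2k=\sin^2k\,\big[\tan^2(k/2)+\gamma^2-d^2\big].
\end{equation}
The odd sector contains the zero-energy mode $k=0$, which fixes the parity at no cost. So this sector never needs a defect.

We compare the two sectors with a form of the Euler-Maclaurin formula. Let $w$ be continuous, periodic and piecewise smooth, and let its derivative jump by $J_j$ at $k_j$. Integration by parts gives its Fourier coefficients as $\hat w_n=-(2\pi n^2)^{-1}\sum_jJ_je^{-ink_j}+O(|n|^{-3})$. Summing over a grid $K$ retains only the multiples of $N$. Since $\sum_{n\ge1}\cos(2\pi nx)/n^2=\pi^2B(x)$ on $[0,1]$, with $B(x)=x^2-x+\frac16$, we get
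\begin{equation}\label{EM}
-\sum_{k\in K}w(k)=-N\hat w_0+\frac{\pi}{N}\sum_jJ_jB(x_j)+O(N^{-2}),\qquad x_j=\frac{N}{2\pi}\,\mathrm{dist}(k_j,K).
\end{equation}

Suppose first that $d\le\gamma$. By Eq.~(\ref{crit}), $w=\varepsilon$, and in each sector the lowest configuration has every pair active and no defect. These states and their energies do not depend on $D$. So $F_g(t)$ is independent of $D$ in this range, for every $N$. The only kink of $w$ has $J=2\gamma$ and lies at $k=0$. Equation~(\ref{EM}) then places the odd sector higher by $\pi\gamma/(2N)+O(N^{-2})$. For large $N$ we thus have $\mathcal A=K_e\cap(0,\pi)$.

Now suppose that $d>\gamma$, and define
\begin{equation}\label{defs}
r=\frac{\gamma}{d},\qquad q=\sqrt{d^2-\gamma^2},\qquad k_F=2\arctan q,\qquad y_N=\mathrm{dist}\Big(\frac{Nk_F}{2\pi},\,2\mathbb Z+1\Big)\in[0,1].
\end{equation}
In the absence of defects, the pairs below $k_F$ are blocked, those above it are active, and the mode $k=\pi$ is empty. The number of points of $K_e$ in $(0,k_F)$ is the integer nearest to $Nk_F/2\pi$. If $y_N>\frac12$, this number is even, as the even sector requires. If $y_N=\frac12$, then $k_F\in K_e$, and that pair fixes the parity at no cost. Hence, for every $N$,
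\begin{equation}\label{safe}
y_N\ge\tfrac12\quad\Longrightarrow\quad\mathcal A\subset[k_F,\pi).
\end{equation}

If $y_N<\frac12$, the even sector needs one defect. On $[0,\pi]$ its cost $e(k)$ vanishes only at $0$ and $k_F$. Near these points Eq.~(\ref{crit}) gives
\[
e(k)=2(d-\gamma)k+O(k^3),\qquad e(k)=2v|k-k_F|+O(|k-k_F|^2),\qquad v=\frac{q^2}{d}=d(1-r^2).
\]
For large $N$ the cheapest defect thus lies either at $\pi/N$ or next to $k_F$. The kinks of $w$ are $J=2d$ at $k=0$ and $J=v$ at each of $\pm k_F$. For the kink at $0$, $x_j$ equals $\frac12$ in the even sector and $0$ in the odd sector. For the kinks at $\pm k_F$, it equals $\frac12-y_N$ and $y_N$, respectively. Also $B(0)-B(\frac12)=\frac14$ and $B(y)-B(\frac12-y)=\frac14-y$. We measure energies from $-\sum_{K_e}w$ in units of $2\pi d/N$. Up to $O(1/N)$, the three candidates for the ground state then have the energies
\begin{equation}\label{three}
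\begin{aligned}
\mathcal E_1&=1-r&&\text{(even sector, defect at $\pi/N$)},\\
\mathcal E_2&=(1-r^2)(1-2y_N)&&\text{(even sector, defect next to $k_F$)},\\
\mathcal E_3&=\tfrac14+(1-r^2)\big(\tfrac14-y_N\big)&&\text{(odd sector)}.
\end{aligned}
\end{equation}
We call $N$ \emph{resonant} if the first candidate is the ground state. In that state, parity makes the softest pair active again. The inequalities $\mathcal E_1<\mathcal E_2$ and $\mathcal E_1<\mathcal E_3$ hold together exactly when
\begin{equation}\label{ystar}
y_N<y_*:=\min\Big\{\frac{r}{2(1+r)},\ \frac{4r-2-r^2}{4(1-r^2)}\Big\}.
\end{equation}
One always has $y_*<\frac14$, and $y_*>0$ if and only if $r>2-\sqrt2$. If $k_F/\pi$ is irrational, then $Nk_F/2\pi$ is equidistributed modulo $2$ \cite{Hardy}, so $y_N$ is equidistributed in $[0,1]$. This proves the next statement.

\begin{result}\label{r2}
Let $\lambda=1$ and $|D|>\gamma/2$. For large $N$ all active momenta are at least $k_F-2\pi/N$, except that $\pi/N$ is also active when $N$ is resonant. There is a constant $C=C(\gamma,D)$ such that a large $N$ is resonant if $y_N<y_*-C/N$ and nonresonant if $y_N>y_*+C/N$. In particular, let
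\begin{equation}
D_*=\frac{2+\sqrt2}{4}\,\gamma .
\end{equation}
For $|D|>D_*$ no large $N$ is resonant. For $\gamma/2<|D|<D_*$ and irrational $k_F/\pi$, the resonant lengths have natural density $y_*\in(0,\frac14)$.
\end{result}

\noindent\textit{Dynamics with soft active modes.}
Let $\lambda=1$, and let either $d\le\gamma$ or $N$ be resonant. Put $g=x/N$, $t=Ns$ and $b_n=(2n-1)\pi\gamma$. For $k=(2n-1)\pi/N$ with $n$ fixed,
\[
N\varepsilon_k\to b_n,\qquad N\varepsilon_k^\pm\to\sqrt{b_n^2+x^2},\qquad\alpha_k^\pm\to\arctan(x/b_n).
\]
The remaining modes are controlled uniformly in time. For $g<\varepsilon_k$, the triangle with sides $\varepsilon_k,\varepsilon_k^\pm,g$ gives $\alpha_k^\pm\le\arcsin(g/\varepsilon_k)$. Moreover $\varepsilon_k\ge\frac2\pi\min\{1,\gamma\}\,k$. Hence $\Delta_k=O(x/n)$. Since $|f_k|\ge1-\Delta_k^2/2$, the modes with $n>n_0$ together contribute a factor $1-O(x^2/n_0)$ to both $|F_g|$ and $m$. We may therefore take the limit in Eq.~(\ref{fk}) factor by factor:
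\begin{equation}\label{limit}
|F_{x/N}(Ns)|\ \longrightarrow\ \prod_{n\in\mathcal S}\Big|1-\frac{2x^2}{b_n^2+x^2}\sin^2\Big(2s\sqrt{b_n^2+x^2}\Big)\Big| .
\end{equation}
Here $\mathcal S=\{1,2,\dots\}$ for $d\le\gamma$, and $\mathcal S=\{1\}$ for resonant lengths. A resonant chain thus acts as one two-level system, and in this limit the correlations revive fully and periodically.

Likewise $Ng_0\to\pi\gamma$, and for $x<\pi\gamma$ Euler's products for $\cos$ and $\cosh$ give
\begin{equation}\label{mlimit}
m(x/N)\ \longrightarrow\ \prod_{n\in\mathcal S}\frac{b_n^2-x^2}{b_n^2+x^2}=
\begin{cases}\cos(x/2\gamma)/\cosh(x/2\gamma),&d\le\gamma,\\[2pt]
(\pi^2\gamma^2-x^2)/(\pi^2\gamma^2+x^2),&N\text{ resonant}.\end{cases}
\end{equation}
For all but countably many $x$, this is also the infimum of Eq.~(\ref{limit}) over $s$, by the argument of Result~\ref{r1} applied to the quadratics $b_n^2+x^2$. In these two regimes, times of order $N$ therefore suffice.

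The limits of $m$ in Eqs.~(\ref{chi}) and (\ref{mlimit}) are continuous and strictly decreasing. Since $m$ is itself decreasing on $[0,g_0]$, the roots of $m=f$ converge, and we obtain all the asymptotic thresholds.

\begin{result}\label{r3}
Fix $\gamma>0$, $\lambda\ge0$, $D$ and $f\in(0,1)$. Let $z_f\in(0,\pi/2)$ solve $\cos z=f\cosh z$. As $N\to\infty$,
\begin{equation}\label{main}
g_N(f)\sim
\begin{cases}
\dfrac{2\gamma z_f}{N},&\lambda=1,\ |D|\le\gamma/2,\\[10pt]
\dfrac{\pi\gamma}{N}\sqrt{\dfrac{1-f}{1+f}},&\lambda=1,\ |D|>\gamma/2,\ N\text{ resonant},\\[12pt]
\sqrt{\dfrac{\ln(1/f)}{2\chi N}},&\text{in all other cases}.
\end{cases}
\end{equation}
\end{result}

The second constant exceeds the first, because the resonant product in Eq.~(\ref{mlimit}) keeps only one of the factors. Also $\chi$ is nonincreasing in $|D|$. So at no fixed field does the DM interaction bring the asymptotic threshold below its value at $D=0$.

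As an illustration, take the values $\gamma=\lambda=1$, $N=600$ and $g=0.05$ used in Fig.~2 of Ref.~\cite{Yan}. The cases $D=0$, $0.1$ and $0.5$ shown there all have $d\le\gamma$, so their dynamics are identical. The case $D=1$ has $k_F=2\pi/3$ and $y_N=1$. By Eq.~(\ref{safe}), at most $100$ pairs are active, and each has $\varepsilon_k^2\ge3$ and $\sin k\le\sqrt3/2$. Equation~(\ref{angles}) gives $\Delta_k\le\tan\Delta_k<0.03$, so $m(g)\ge1-100\,(0.03)^2/2$. Instead of decaying faster, the concurrence stays above $0.95$ at all times.

\medskip\noindent\textit{Width of the effect in the field.}
Let $d>\gamma$ and $\lambda=1+h/N$. At $k=a/N$ one has $N^2(\varepsilon_k^2-d^2\sin^2k)\to h^2-q^2a^2$. For fixed $|h|>4\pi q$, the two lowest pairs of either grid are therefore active unless they are defects. At least one of them is active, so $g_N(f)<g_0=O(1/N)$. A strong DM interaction thus moves the critical decoherence to both sides of $\lambda=1$.

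For small $|h|$, on the other hand, the distinction between resonant and nonresonant lengths survives. Fix $\eta>0$ and consider large $N$ with $|y_N-y_*|\ge\eta$. Call a configuration \emph{soft} if it has an active momentum below $k_F/2$. At $\lambda=1$ such a momentum is a defect. By Eqs.~(\ref{energy}) and (\ref{three}), the lowest soft and the lowest nonsoft configuration then differ in energy by at least $C_1/N$, with $C_1=C_1(\gamma,D,\eta)>0$.

For $|h|\le1$, the active set of a ground state differs from $K\cap(k_F,\pi)$ in a bounded number of momenta. The energy of a configuration has $\lambda$ derivative $-2\sum_{\mathcal A}\cos\theta_k+O(1)$. The sums of a smooth function over the two grids differ by $O(1)$, so these derivatives agree up to $O(1)$ for any two such configurations. Hence the ground configuration at $h$, evaluated at $\lambda=1$, lies within $C_2|h|/N$ of the ground energy there. For $|h|<\min\{1,C_1/C_2\}$ it is therefore soft exactly when $N$ is resonant. If it is soft, the same energy bound forces its low active momentum to be $O(1/N)$, so $g_N(f)=O(1/N)$. If it is not soft, the derivation of Eq.~(\ref{chi}) applies and gives the third line of Eq.~(\ref{main}). The protected interval of fields thus has a width of order exactly $1/N$.

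\subsection{Evolution from a mixed state}

Let us first consider sudden death, for any entangled Bell-diagonal state with $|c_z|<1$. At $t=0$ exactly one of the last two entries in Eq.~(\ref{C}) is positive, since only one eigenvalue can exceed $\frac12$. The other never becomes positive, because $|F|\le1$. The infimum of the couplings at which entanglement ever vanishes is therefore
\begin{equation}\label{esd}
g_{\rm SD}=\begin{cases}
g_N\Big(\dfrac{1-c_z}{|c_x-c_y|}\Big),&|c_x-c_y|>1-c_z,\\[10pt]
\dfrac1\delta\,g_N\Big(\dfrac{1+c_z}{|c_x+c_y|}\Big),&|c_x+c_y|>1+c_z .
\end{cases}
\end{equation}
The second expression is infinite for $\delta=0$. Result~\ref{r1} gives $g_{\rm SD}$ for every $N$, and Result~\ref{r3} gives its asymptotics.

From now on we take the family of Ref.~\cite{Yan}, $c_x=1$ and $-c_y=c_z=c\in(0,1)$. Then $g_{\rm SD}=g_N(\frac{1-c}{1+c})$ for every $\delta$. For an explicit case of the dependence on $N$, take $c=0.2$, $\gamma=\lambda=1$ and $D=1/\sqrt2$. Then $k_F=\pi/2$ and $y_*=\sqrt2-\frac54$, while $y_N$ is a multiple of $\frac14$. A large $N$ is resonant exactly when $y_N=0$, that is, when $N\equiv4\pmod8$. Also $\chi=\frac1{8\pi}\int_{\pi/2}^\pi\cot^2(k/2)\,dk=\frac{4-\pi}{16\pi}$. We conclude that
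\begin{equation}
g_{\rm SD}\sim\frac{\pi}{\sqrt5\,N}\quad\text{for }N\equiv4\ (\mathrm{mod}\ 8),\qquad
g_{\rm SD}\sim\sqrt{\frac{8\pi\ln(3/2)}{(4-\pi)N}}\quad\text{otherwise}.
\end{equation}
Adding a single spin to the environment can change the threshold by a factor of order $\sqrt N$.

We turn to discord. Put $u=|F_g(t)|$, $\tilde u=|F_{\delta g}(t)|$ and $p=(1+c)/2$. Equation~(\ref{Q}) becomes
\begin{equation}\label{Qmix}
Q=\Phi(c)+p\,\Phi(u)+(1-p)\Phi(\tilde u)-\Phi\big(\max\{c,\ pu+(1-p)\tilde u\}\big).
\end{equation}

For $\delta=1$ only one qubit is coupled, $\tilde u=u$, and $Q=\Phi(\min\{c,u\})$, as in Ref.~\cite{Mazzola}. By Result~\ref{r1}, the discord is frozen forever when $g\le g_N(c)$. A sudden transition occurs for all but countably many $g\in(g_N(c),g_0]$. Thus $g_N(c)$ is the exact threshold of the transition observed in Ref.~\cite{Yan}, and it has the three regimes of Eq.~(\ref{main}).

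For $\delta=0$ one has $\tilde u=1$. Let $c\le\frac13$, which includes the value $0.2$ of Ref.~\cite{Yan}. Then $pu+1-p\ge c$, and $dQ/du=p[\Phi'(u)-\Phi'(pu+1-p)]<0$ for $u<1$. This is the amplification mechanism of Ref.~\cite{YuanLiao}. Whenever Eq.~(\ref{inf}) holds, the supremum of the discord is
\begin{equation}\label{Qsup}
\sup_{t\ge0}Q=\Phi(c)+p\,\Phi\big(m(g)\big)+1-p-\Phi\big(p\,m(g)+1-p\big).
\end{equation}
For every other $g$ the right side is an upper bound. Its largest possible value, $\Phi(c)+1-p-\Phi(1-p)$, requires $m(g)=0$, and the qubits are separable whenever $Q$ is close to it. This value is out of reach for $g<g_0$. For $g$ slightly above $g_0$, Eq.~(\ref{angles}) gives $\alpha_k^\pm<\pi/2<\Delta_k$ for the softest active pair, so $m(g)=0$. Under the condition on $\lambda$ in Result~\ref{r1}, the threshold for maximal discord is therefore exactly $g_0$.

At $\lambda=1$ this threshold is $g_0\sim\pi\gamma/N$ if $|D|\le\gamma/2$ or if $N$ is resonant. This accounts for the maximum that Ref.~\cite{Yan} found at the critical point for $D=0$. For $|D|>D_*$ the conclusion is reversed. Result~\ref{r2} then gives $g_0\to\min_{k_F\le k\le\pi}\varepsilon_k>0$ at $\lambda=1$. At any fixed $\lambda\ne1$, one of the two lowest pairs is active for large $N$, so $\limsup_Ng_0\le|\lambda-1|$. Among nearby fields, the critical one is now where maximal discord needs the strongest coupling.

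Finally, let $0<\delta<1$. The quadratics belonging to $F_{\delta g}$ have the roots of the $P_j$ divided by $\delta$. Apart from finitely many $\delta$, the two families share no root, and the independence argument applies to their union. The phases then fill a product of two tori densely, and the ranges of $u$ and $\tilde u$ on these tori are $[m(g),1]$ and $[m(\delta g),1]$. So, under the conditions for Eq.~(\ref{inf}) and again excluding countably many $g$, the pair $(u,\tilde u)$ is dense in the rectangle $[m(g),1]\times[m(\delta g),1]$. The closure of the set of values taken by $(\mathcal C,Q)$ is the image of this rectangle under Eqs.~(\ref{C}) and (\ref{Qmix}).

\section{Conclusions}\label{sec4}

We have obtained the infimum over all times of the decoherence factor of two qubits coupled to a finite $XY$ ring with DM interaction. It gives the exact threshold couplings for sudden death, for the sudden transition and for maximal discord.

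At the critical field, a DM interaction with $|D|\le\gamma/2$ has no effect. One with $|D|>(2+\sqrt2)\gamma/4$ raises the first two thresholds from order $1/N$ to order $1/\sqrt N$, and the third to order one. Between these values, fermion parity restores exactly one critical mode on an explicit set of lengths, and that mode alone brings the thresholds back to order $1/N$.

These results concern a periodic chain in its ground state. The parity effect rests on energy differences of order $1/N$, and we have not treated finite temperature or open boundaries.

\end{document}
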